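\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Emp}{\mathsf{Emp}}
\newcommand{\Pn}{\widehat{P}_n}

\title{Sharp constants for robust uniform mean estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oliveira and Resende showed that trimmed means estimate the expectations of all functions in a family under heavy tails and adversarial contamination. Their bound is a large multiple of three terms: the expected error of the sample mean on clean data, a fluctuation term and a contamination term. This paper finds the optimal constants. For every contamination level $\eps<1/2$, we give an estimator that needs no knowledge of the distribution and whose complexity term has constant $1/(1-2\eps)$, up to a factor arbitrarily close to one. This constant and our contamination constant are optimal simultaneously. Without contamination, the best fluctuation constant compatible with complexity constant one is $2\sqrt2$ when the parameters are unknown and $2$ when they are known. Thus no estimator matches the Gaussian concentration inequality, whose constant is $\sqrt2$. The main tool is an exponential inequality for empirical processes that avoids symmetrization.
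\end{abstract}

\section{Introduction}

Many statistical procedures begin by estimating, from a single sample, the expectations $Pf$ of all functions $f$ in a family $\sF$. A natural yardstick for this task is the expected uniform error of the sample mean $\Pn f$, denoted by $\Emp_n(\sF,P)$. If the variables $f(X)$ are jointly Gaussian, with largest standard deviation $\nu_2(\sF,P)$, then Gaussian concentration \cite[Theorem 5.8]{BLM} gives
\begin{equation}\label{eq:gauss}
\sup_{f\in\sF}|\Pn f-Pf|\le \Emp_n(\sF,P)+\sqrt2\,\nu_2(\sF,P)\sqrt{\frac{\ln(1/\alpha)}{n}}
\end{equation}
with probability at least $1-\alpha$.

Heavy tails or a few corrupted observations destroy this guarantee. The line of work started by Catoni \cite{Catoni} shows that other estimators recover the shape of \eqref{eq:gauss}. For general families, however, they do so only up to large or unspecified constants. We ask how much must really be lost.

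\subsection{The bound for trimmed means}
Suppose that an adversary may replace a fraction $\eps<1/2$ of the sample, and let $\nu_p$ be the largest centered $L^p$ norm in $\sF$. Oliveira and Resende \cite[Theorem 3.1]{OR} prove that, with probability at least $1-\alpha$, a trimmed mean has uniform error at most
\begin{equation}\label{eq:OR}
C_\eps\left(8\,\Emp_n(\sF,P)+\inf_{q\in[1,2]}\nu_q\left(\frac{\ln(3/\alpha)}{n}\right)^{1-\frac1q}+\inf_{p\ge1}\nu_p\,\eps^{1-\frac1p}\right).
\end{equation}
Here $C_\eps=768$ for $\eps\le1/4$, and $C_\eps=384/(1-2\eps)$ for $\eps>1/4$. Their hypotheses require, in particular, that $\lfloor\eps n\rfloor+\ln(2/\alpha)<n/2$. To our knowledge, this is the best available bound for an arbitrary family and an unknown distribution.

\subsection{This work}

\subsubsection{Upper bounds}
In the case of two moments, our main result (Theorem \ref{thm:main}) replaces \eqref{eq:OR} by
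\begin{equation}\label{eq:intro}
\frac{1+o(1)}{1-2\eps}\left(\Emp_n(\sF,P)+2\sqrt2\,\nu_2\sqrt{\frac{\ln(1/\alpha)}{n}}+\nu_2\sqrt{2\eps(1-2\eps)}\right).
\end{equation}
The $o(1)$ does not depend on $\sF$ or $P$. It vanishes when $\alpha\to0$ and $\ln(1/\alpha)=o((1-2\eps)n)$. The theorem itself is non-asymptotic and covers all the moment conditions and parameter values in \eqref{eq:OR}. If $\eps=0$ and bounds on $\Emp_n$ and $\nu_2$ are given, then $2\sqrt2$ improves to $2$ (Theorem \ref{thm:known}).

\subsubsection{Lower bounds}
None of these constants can be lowered. Theorem \ref{thm:lower1} shows that the complexity and contamination terms together give the exact limiting minimax radius, for every $\eps<1/2$ and every moment order $p>1$. Theorem \ref{thm:lower2} shows that $2\sqrt2$ and $2$ are the best fluctuation constants compatible with complexity constant one. In particular, \eqref{eq:gauss} cannot be attained under finite variance, even up to a factor $1+o(1)$.

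\subsubsection{An inequality for empirical processes}
The proof of \eqref{eq:OR} uses symmetrization, contraction and Bousquet's inequality \cite{Bousquet}. Symmetrization loses a constant factor, and Bousquet's variance term contains the complexity itself. Theorem \ref{thm:master} replaces all three steps. It bounds an exponential moment of a nonlinear empirical process by the expectation of the linear one, with constant one.

\subsection{More background}
Uniform robust estimators were studied by Lugosi and Mendelson \cite{LM19} and by Minsker \cite{Minsker}; see \cite{LM21,DL} for the related vector problem. Bartl and Mendelson \cite{BM} obtain a Gaussian complexity term, given an approximation of the $L^2(P)$ metric and an $L^4$--$L^2$ norm equivalence. Aden-Ali et al.\ \cite{ACHLZ} study when the Gaussian benchmark is sharp for $\ell_p$ norms. These works concern orders of magnitude. So does \cite{PN}, which treats Gaussian data near the breakdown point and features the effective sample size $(1-2\eps)n$.

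For a single function and $\eps=0$, the constant $\sqrt2$ is attained by Catoni \cite{Catoni} when the variance is known, and by Lee and Valiant \cite{LV1} when it is not. Van Parys and Zwart \cite{vPZ} find exact error exponents for one-dimensional moment classes. Constants for the Euclidean norm are studied in \cite{LV2,GHP}. Our results show that general families behave differently from single functions: once the complexity constant is one, both heavy tails and unknown variance have a price.

Several ingredients below have precedents. Logarithmic influence functions are due to Catoni \cite{Catoni}. Adaptation by intersecting intervals goes back to Lepski \cite{Lepski} and is used for means in \cite{DLLO}. The Gaussian counterpart of Theorem \ref{thm:master} is Vitale's inequality \cite{Vitale}. Our induction resembles the tensorization of Maurey's property $(\tau)$ \cite{Maurey} and the random playout method \cite{RSS}. Hiding one coordinate among many noisy ones, as our lower bounds do, is in the spirit of \cite{DKRZ}.

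\subsection{Organization}
Section \ref{sec:notation} fixes notation. The upper bounds are stated in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}. Section \ref{sec:proofs} contains the proofs, except for two routine lemmata that are proved in the appendix.

\section{Notation and terminology}\label{sec:notation}

\subsection{Samples and contamination}
Throughout, $X_1,\dots,X_n$ are i.i.d.\ with law $P$ on a measurable space, $Pf=\Ex f(X_1)$ and $\Pn f=n^{-1}\sum_if(X_i)$. An \emph{$\eps$-contaminated sample} $X^\eps_{1:n}$ is any random vector that differs from $X_{1:n}$ in at most $\eps n$ entries. We set
\[m:=\lfloor\eps n\rfloor,\qquad k:=n-2m,\qquad \eta:=k/n\ge1-2\eps.\]
For $x\in\R^n$ with order statistics $x_{(1)}\le\dots\le x_{(n)}$, the \emph{trimmed sample} is $(x_{(m+1)},\dots,x_{(n-m)})\in\R^k$. Changing $m$ entries moves order statistics by at most $m$ ranks. Hence, for every real function $g$,
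\begin{equation}\label{eq:dom}
\begin{gathered}
\text{the trimmed sample of $(g(X_i^\eps))_{i\le n}$ is at most, term by term,}\\
\text{the increasing list of the $k$ largest values among $g(X_1),\dots,g(X_n)$.}
\end{gathered}
\end{equation}

\subsection{Compatible measures and empirical processes}
Following \cite{OR}, we call $\sF\subset L^1(P)$ and $P$ \emph{compatible} if each $f\in\sF$ is the limit, pointwise and in $L^1(P)$, of a sequence in one fixed countable subfamily. Define
\[\Emp_n(\sF,P):=\Ex\sup_{f\in\sF}|\Pn f-Pf|,\qquad \nu_p=\nu_p(\sF,P):=\sup_{f\in\sF}\|f-Pf\|_{L^p(P)}.\]
Jensen's inequality gives $\nu_1\le n\,\Emp_n(\sF,P)$. We often work with
\[\sG:=\{\theta(f-Pf):f\in\sF,\ \theta\in[-1,1]\},\qquad\text{for which}\qquad\Ex\sup_{g\in\sG}\Pn g=\Emp_n(\sF,P).\]
The sample inequalities that we prove for $\sG$ survive pointwise limits, so we may treat $\sG$ as countable. ``With probability at least $1-\alpha$'' means on some event of at least that probability.

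\subsection{The influence function}
Let $\psi(x):=\operatorname{sign}(x)\ln(1+|x|)$. Then $e^{\psi(x)}$ equals $1+x$ for $x\ge0$ and $1/(1-x)$ for $x\le0$. The function $\psi$ is odd and increasing, both $\psi$ and $e^\psi$ are $1$-Lipschitz, and the derivative of $e^\psi$ is $2$-Lipschitz. For all $z,u\in\R$,
\begin{equation}\label{eq:psi}
\psi(z)\le z+\frac{z^2}{2},\qquad e^{-\psi(z)}\le1+|z|,\qquad e^{\psi(z+u)}\le e^{\psi(z)}+\beta_zu+u^2,
\end{equation}
where $\beta_z\in(0,1]$ is the derivative of $e^\psi$ at $z$.

\section{Uniform mean estimation with sharp constants}\label{sec:upper}

\begin{problem}[Uniform mean estimation \cite{Minsker,OR}]\label{prob}
Given $\sF$, $n$, $\eps$ and $\alpha$, find measurable functions $E_f$ of the sample such that, for all $P$ in a prescribed family and all $\eps$-contaminated samples from $P$,
\[\sup_{f\in\sF}|E_f(X^\eps_{1:n})-Pf|\le\Phi_P\]
with probability at least $1-\alpha$. The goal is to make $\Phi_P$ small.
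\end{problem}

For $p\ge1$ and $\pi\in(0,1)$, let
\[c_p(\pi):=\left(\pi^{1-p}+(1-\pi)^{1-p}\right)^{-1/p}\le\min\{\pi,1-\pi\}^{1-\frac1p},\]
and put $c_p(0):=0$. Thus $c_2(\pi)=\sqrt{\pi(1-\pi)}$. Also let $d_2:=2\sqrt2$, and $d_q:=10$ for $1\le q<2$.

\begin{theorem}[Proof in \S\ref{sub:main}]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\eps\in[0,1/2)$, $\alpha\in(0,1/2]$ and $\delta\in(0,1]$, and assume that
\[t:=\ln\frac1\alpha+4\ln\frac1\delta\le\delta^2\,(n-2\lfloor\eps n\rfloor).\]
There is a Borel function $T:\R^n\to\R$, depending only on $(n,\eps,\alpha,\delta)$, such that the estimators $E_f(x_{1:n}):=T(f(x_1),\dots,f(x_n))$ solve Problem \ref{prob} for all compatible $\sF$ and $P$ with $\Emp_n(\sF,P)<\infty$, with
\[\Phi_P=\frac{1+C\delta}{1-2\eps}\left(\Emp_n(\sF,P)+\inf_{q\in[1,2]}d_q\,\nu_q\left(\frac tn\right)^{1-\frac1q}+\inf_{p\ge1}c_p(2\eps)\,\nu_p\right).\]
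For $\delta\le1/60$ one may take $C=9$.
\end{theorem}

Taking $\delta=1$ recovers \eqref{eq:OR}, up to an absolute constant, throughout its range of validity. (For $\alpha>1/2$, use $\alpha=1/2$.) Already this case improves the order of the contamination term as $\eps\to1/2$, from $\nu_p(1-2\eps)^{-1}$ to $\nu_p(1-2\eps)^{-1/p}$. Letting $\delta\to0$ slowly gives \eqref{eq:intro}. The factor in front of $\Emp_n$, which is at least $3072/(1-2\eps)$ in \eqref{eq:OR}, becomes $(1+9\delta)/(1-2\eps)$.

The function $T$ is defined in \S\ref{sub:estimator}. Like the trimmed mean, it processes each $f$ separately and uses no information about $\sF$ or $P$. With such information, an explicit $M$-estimator has a better fluctuation constant.

\begin{theorem}[Proof in \S\ref{sub:short}]\label{thm:known}
Let $\eps=0$, $\tau:=\ln(1/\alpha)/n\in(0,1)$ and $w,\sigma>0$. Put
\[r:=\frac{w+2\sigma\sqrt\tau}{(1-\sqrt\tau)^2},\qquad\lambda:=\sqrt{\frac{\tau}{\sigma^2+rw}},\]
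and let $E_f$ solve $\sum_{i=1}^n\psi(\lambda(f(X_i)-E_f))=0$. If $\sF$ and $P$ are compatible, $\Emp_n(\sF,P)\le w$ and $\nu_2\le\sigma$, then $\sup_{f\in\sF}|E_f-Pf|\le r$ with probability at least $1-\alpha$.
\end{theorem}

For the expected error, the trimmed mean itself has the sharp constants.

\begin{proposition}[Proof in \S\ref{sub:short}]\label{prop:tm}
Let $\widehat T_f$ be the average of the trimmed sample of $(f(X^\eps_i))_{i\le n}$. For all $\eps\in[0,1/2)$ and all compatible $\sF$ and $P$,
\[\Ex\sup_{f\in\sF}|\widehat T_f-Pf|\le\frac{\Emp_n(\sF,P)+\inf_{p\ge1}c_p(2\eps)\,\nu_p}{1-2\eps}.\]
\end{proposition}

\begin{remark}[Vector means]
For the supremum norm on $\R^d$, Theorem \ref{thm:main} applies directly to the coordinates. For any other norm, take $\sF$ to be the dual unit ball and choose $\widehat\mu$ minimizing $\sup_{f\in\sF}|E_f-f(\widehat\mu)|$, as in \cite[Section 4]{OR}. The triangle inequality bounds its error by $2\Phi_P$.
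\end{remark}

\section{Optimality of the constants}\label{sec:lower}

Let $\sF_\infty$ be the family of coordinate functions on $\R^\N$. The lower bounds below hold for all estimators, including those that pool information across functions. The distributions we use have finitely many nonzero coordinates.

\begin{theorem}[Proof in \S\ref{sub:lower1}]\label{thm:lower1}
Fix $\eps\in[0,1/2)$, $\alpha\in(0,1/2)$, $p>1$ and $w,\nu>0$. Let $r_n$ be the infimum of the constants $\Phi$ achievable in Problem \ref{prob} for $\sF_\infty$, over the family of all $P$ with $\Emp_n(\sF_\infty,P)\le w$ and $\nu_p(\sF_\infty,P)\le\nu$. Then
\[\lim_{n\to\infty}r_n=\frac{w+c_p(2\eps)\,\nu}{1-2\eps}.\]
\end{theorem}

Oliveira and Resende ask whether the complexity term in \eqref{eq:OR} is necessary. Since $\nu$ may be arbitrarily small, Theorem \ref{thm:lower1} shows that, in the worst case over families, not even its constant can be reduced. The proof gives the same lower bound for the expected error, so Proposition \ref{prop:tm} is also sharp.

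\begin{theorem}[Proof in \S\ref{sub:lower2}]\label{thm:lower2}
Consider Problem \ref{prob} for $\sF_\infty$ with $\eps=0$.
\begin{enumerate}
\item For every $B<2\sqrt2$ there is $\beta>0$ such that, for all small enough $\alpha$ and all $n\ge n_0(B,\alpha)$, no estimator achieves
\[\Phi_P=(1+\beta)\,\Emp_n(\sF_\infty,P)+B\,\nu_2\sqrt{\ln(1/\alpha)/n}\qquad\text{for every }P.\]
\item For every $B<2$ there is $\beta>0$ such that, for all small enough $\alpha$ and all $n\ge n_0(B,\alpha)$, there are $w,\sigma>0$ for which no estimator achieves
\[\Phi_P=(1+\beta)\,w+B\,\sigma\sqrt{\ln(1/\alpha)/n}\qquad\text{for every $P$ with $\Emp_n(\sF_\infty,P)\le w$ and $\nu_2\le\sigma$.}\]
\end{enumerate}
\end{theorem}

The two parts match Theorems \ref{thm:main} and \ref{thm:known}. The obstruction is a function that takes large values of both signs on the sample. Under one hypothesis its negative values are typical, and its positive values appear only because the family is rich. Under the other hypothesis the roles are exchanged. Each hypothesis pays variance for one kind of value only, while both kinds fluctuate.

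\begin{remark}[What is not settled]
We do not determine the exact minimax radius when the fluctuation term is comparable to the other terms. We also do not claim that $d_q$ is optimal for $q<2$, or that the factor $2$ for general norms is needed. For a specific family, complexity terms smaller than $\Emp_n$ may be attainable.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Contraction without symmetrization: a master theorem}

All of our upper bounds come from the next inequality.

\begin{theorem}[Master theorem]\label{thm:master}
Let $\sG$ be a countable family of integrable functions with $Pg=0$, and let $w:=\Ex\sup_{g\in\sG}\Pn g<\infty$. Let $\Psi:\R\to\R$ be nondecreasing, and suppose that $\Psi$ and $e^\Psi$ are both $A$-Lipschitz, where $A>0$. Then
\[\ln\Ex\sup_{g\in\sG}\exp\left(\sum_{i=1}^n\Psi(g(X_i))\right)\le n\left(Aw+\sup_{g\in\sG}Pe^{\Psi\circ g}-1\right).\]
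\end{theorem}

\begin{proof}
By monotone convergence we may assume that $\sG$ is finite. Put $v:=\max_gPe^{\Psi\circ g}-1$, and $M(c):=\max_gc_g$ for $c\in\R^{\sG}$. Define the vectors $u(x):=(\Psi(g(x)))_{g\in\sG}$ and $\ell(x):=(Ag(x))_{g\in\sG}$.

\medskip\noindent\textbf{First step: one observation.} We claim that, for $X\sim P$ and every $c\in\R^\sG$,
\begin{equation}\label{eq:onestep}
\Ex\, e^{M(c+u(X))-M(c)}\le1+v+\Ex\, M(c+\ell(X))-M(c).
\end{equation}
Adding a constant to $c$ changes neither side, so assume that $M(c)=c_{g_0}=0$. Let $h(x):=M(c+\ell(x))/A$. Then $h\ge g_0$, and $g\le h-c_g/A$ for every $g$. Since $c_g\le0$ and $\Psi$ is nondecreasing and $A$-Lipschitz,
\[c_g+\Psi(g)\le c_g+\Psi(h-c_g/A)\le\Psi(h).\]
Now use that $e^\Psi$ is $A$-Lipschitz:
\[e^{M(c+u)}\le e^{\Psi(h)}\le e^{\Psi(g_0)}+A(h-g_0).\]
Integrating and using $Pg_0=0$ gives \eqref{eq:onestep}.

\medskip\noindent\textbf{Second step: induction.} Let $X_1',\dots,X_n'$ be a further independent sample. Put $U_j:=\sum_{i\le j}\ell(X_i')$ and $H_j(c):=\Ex\, M(c+U_j)$, so that $H_0=M$. Jensen's inequality, followed by \eqref{eq:onestep} applied conditionally on $U_j$, gives for $0\le j<n$
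\[\Ex\, e^{H_j(c+u(X))-H_j(c)}\le\Ex\, e^{M(c+U_j+u(X))-M(c+U_j)}\le1+v+H_{j+1}(c)-H_j(c).\]
As $1+x\le e^x$, we obtain $\Ex\, e^{H_j(c+u(X))}\le e^{v+H_{j+1}(c)}$. Use this to integrate out $X_n,X_{n-1},\dots,X_1$ in turn. The result is
\[\Ex\, e^{M(u(X_1)+\dots+u(X_n))}\le e^{nv+H_n(0)}=e^{n(v+Aw)}.\qedhere\]
\end{proof}

\subsection{Two direct consequences}\label{sub:short}

\begin{proof}[Proof of Theorem \ref{thm:known}]
Put $s:=\lambda r$. We first check that
\begin{equation}\label{eq:quad}
(1+s)\,e^{\psi(u-s)}\le1+\frac{u}{1+s}+u^2\qquad(u\in\R).
\end{equation}
For $u\le s$, the left side equals $1+\frac u{1+s}+\frac{u^2}{(1+s)(1+s-u)}$, and the last denominator is at least $1$. For $u\ge s$, the left side has slope $1+s$ and the right side has slope at least $\frac1{1+s}+2s\ge1+s$. This proves \eqref{eq:quad}.

If $|E_f-Pf|>r$ for some $f$, then $\sum_i\psi(\lambda g(X_i)-s)>0$ for $g=f-Pf$ or $g=Pf-f$. Apply Markov's inequality and Theorem \ref{thm:master} with $\Psi(x)=\psi(\lambda x-s)$ and $A=\lambda$. By \eqref{eq:quad}, this event has probability at most
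\[\exp\left(n\left[\lambda w+\frac{\lambda^2\sigma^2-s}{1+s}\right]\right).\]
The bracket is at most $-\tau$ exactly when
\[r(1-\tau)\ge w+\frac\tau\lambda+\lambda(\sigma^2+rw)=w+2\sqrt{\tau(\sigma^2+rw)}.\]
This holds because $r(1-\tau)=w+2\sigma\sqrt\tau+2\sqrt\tau\,r(1-\sqrt\tau)$ and $r(1-\sqrt\tau)\ge\sqrt{rw}$.
\end{proof}

To handle contamination we raise all small values to a floor. For $a\in\R$, define
\[g_a:=\max\{g,a\},\qquad b(a):=\sup_{g\in\sG}P(g-a)_+.\]

\begin{lemma}[Moment lemma; proof in Appendix \ref{app}]\label{lem:moments}
\leavevmode
\begin{enumerate}
\item If $m\ge1$, $p\ge1$ and $\nu_p<\infty$, there is $a\in\R$ with $a+b(a)/\eta\le c_p(2\eps)\nu_p/(1-2\eps)$.
\item Let $q\in[1,2]$, $\nu_q<\infty$, $t>0$ and $a\in[-\infty,\infty)$. There are $L,\sigma\ge0$ with
\[2L+2\sqrt2\,\sigma\sqrt{t/n}\le d_q\nu_q(t/n)^{1-1/q}\]
such that every $g\in\sG$ admits a decomposition
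\begin{equation}\label{eq:decomp}
g_a-Pg_a=g'+g'',\qquad\|g'\|_{L^1(P)}\le L,\qquad\|g''\|_{L^2(P)}\le\sigma.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:tm}]
We may assume that $m\ge1$ and $w:=\Emp_n(\sF,P)<\infty$. By \eqref{eq:dom}, for every $a\in\R$,
\[\sup_{f\in\sF}|\widehat T_f-Pf|\le a+\frac1\eta\sup_{g\in\sG}\Pn(g-a)_+.\]
Apply Theorem \ref{thm:master} with $\Psi(x)=\ln(1+\lambda(x-a)_+)$ and $A=\lambda$. Jensen's inequality gives $\Ex\sup_g\Pn(\Psi\circ g)\le\lambda(w+b(a))$. Divide by $\lambda$ and let $\lambda\downarrow0$. By monotone convergence, $\Ex\sup_g\Pn(g-a)_+\le w+b(a)$. Lemma \ref{lem:moments}(1) completes the proof.
\end{proof}

\subsection{The estimator}\label{sub:estimator}

In this subsection $\delta\le1/60$. Put $\tau:=t/k\le\delta^2$ and
\[\sS:=\{\tau(1+\delta)^j:j=0,1,2,\dots\}\cap[\tau,\tau/\delta].\]
Every $s\in\sS$ satisfies $s\le\delta$. For $W>0$ and $S\ge0$, let $R(W,S):=W+S\sqrt{8\tau}$. Call a triple $(\mu,W,S)$ \emph{plausible} for $y\in\R^k$ if
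\begin{equation}\label{eq:plausible}
\frac1k\sum_{i=1}^k\psi\big(\lambda(y_i-\mu)-s\big)\le-s+|\lambda|W+\lambda^2S^2+\tau+4\delta s
\end{equation}
for all $s\in\sS$ and all $|\lambda|\le2s/R(W,S)$. Here $\mu$ is a candidate mean, $W$ stands for complexity plus bias, and $S$ for a standard deviation. Given $x\in\R^n$ with trimmed sample $y$, define
\[T(x):=\inf\left\{\mu+\frac{R(W,S)}{1-6\delta}:(\mu,W,S)\text{ is plausible for }y\right\}.\]

The next lemma shows that $T$ is accurate for all plausible triples at once. This is why adaptation costs nothing in the complexity constant.

\begin{lemma}[Agreement lemma]\label{lem:agree}
$T$ is a real-valued Borel function, and $|T(x)-\mu|\le R(W,S)/(1-6\delta)$ for every triple that is plausible for the trimmed sample of $x$.
\end{lemma}

\begin{proof}
By \eqref{eq:psi}, $\psi(-s)\le-s+\delta s/2$. Since $\psi$ is Lipschitz, $(0,W,0)$ is plausible for large $W$, so $T(x)<\infty$.

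Let $(\mu,W,S)$ and $(\mu',W',S')$ be plausible, with radii $R$ and $R'$, and let $\Delta:=\mu'-\mu\ge0$. We claim that
\begin{equation}\label{eq:pair}
(1-6\delta)\Delta\le R+R'.
\end{equation}
We may assume that $\Delta>R+R'$. For $s\in\sS$, use \eqref{eq:plausible} with $\lambda=2s/\Delta$ for the first triple and with $-\lambda$ for the second. The arguments $\lambda(y_i-\mu)-s$ and $-\lambda(y_i-\mu')-s$ sum to zero and $\psi$ is odd, so the left sides cancel. Adding the two inequalities and dividing by $2s$ gives
\[1-4\delta\le\frac{W+W'}{\Delta}+\frac{s\zeta^2}{4\tau}+\frac\tau s,\qquad\text{where }\zeta:=\frac{(S+S')\sqrt{8\tau}}{\Delta}<1.\]
Choose the largest $s\in\sS$ with $s/\tau\le\min\{2/\zeta,1/\delta\}$. Then $s\zeta^2/(4\tau)\le\zeta/2$, and
\[\tau/s\le(1+\delta)\max\{\zeta/2,\delta\}\le\zeta/2+2\delta.\]
Hence $1-6\delta\le(W+W')/\Delta+\zeta=(R+R')/\Delta$, which is \eqref{eq:pair}.

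By \eqref{eq:pair}, every number in the infimum defining $T(x)$ is at least $\mu-R/(1-6\delta)$. One of them equals $\mu+R/(1-6\delta)$. This proves the bound. Finally, the set of $(x,\mu,W,S)$ for which the triple is plausible is closed in $\R^n\times\R\times(0,\infty)\times[0,\infty)$. Therefore each set $\{T<c\}$ is a projection of a $\sigma$-compact set, and is Borel.
\end{proof}

\subsection{Bounds for uniform mean estimation}\label{sub:main}

We keep the notation of \S\ref{sub:estimator} and assume that $w:=\Emp_n(\sF,P)\in(0,\infty)$. If $m\ge1$, fix $a\in\R$ and put
\[b:=b(a),\qquad\kappa:=a+b=\sup_{g\in\sG}Pg_a,\qquad D:=a+\frac b\eta=\kappa+\frac{2mb}{k}.\]
If $m=0$, put $a:=-\infty$, so that $g_a=g$, and $b:=\kappa:=D:=0$. In both cases $0\le\kappa\le D$ and $Pg_a\le\kappa$. Let $L$ and $\sigma$ satisfy \eqref{eq:decomp}, and define $A:=1+\delta$,
\[W_0:=D+\frac{w+2L}{\eta},\qquad S_0:=\frac{\sigma}{\sqrt\eta},\qquad R_0:=R(W_0,S_0)=D+\frac{w+2L+2\sqrt2\,\sigma\sqrt{t/n}}{\eta}.\]

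\begin{lemma}[Plausibility lemma]\label{lem:plaus}
With probability at least $1-\alpha$, for every $f\in\sF$, the triple $(Pf,A^2W_0,A^2S_0)$ is plausible for the trimmed sample $y^f$ of $(f(X_i^\eps))_{i\le n}$.
\end{lemma}

\begin{proof}
\textbf{First step: fixed parameters.} Fix $s\in\sS$ and $0<\lambda\le2s/R_0$. Put $z:=\lambda\kappa-s$. Since $0\le\kappa\le R_0$, we have $|z|\le s\le\delta$. Define
\[\Psi(x):=\psi\big(\lambda\max\{x,a\}-s\big)-\psi(z).\]
This function is nondecreasing. By \eqref{eq:psi}, $e^{-\psi(z)}\le A$, so $\Psi$ and $e^\Psi$ are $A\lambda$-Lipschitz.

For $g\in\sG$ we have $\lambda g_a-s\le z+\lambda(g'+g'')$. The Lipschitz property of $e^\psi$ and \eqref{eq:psi} give
\[e^{\Psi\circ g}\le1+e^{-\psi(z)}\left(\beta_z\lambda g''+\lambda^2(g'')^2+\lambda|g'|\right).\]
As $Pg''=-Pg'\le L$, it follows that $Pe^{\Psi\circ g}-1\le A(2\lambda L+\lambda^2\sigma^2)$. By Theorem \ref{thm:master} and Markov's inequality, with probability at least $1-e^{-t}$,
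\begin{equation}\label{eq:clean}
\sup_{g\in\sG}\sum_{i=1}^n\Psi(g(X_i))\le nA\left(\lambda(w+2L)+\lambda^2\sigma^2\right)+t.
\end{equation}

If $m\ge1$, then $\Psi\ge\psi(z-\lambda b)-\psi(z)\ge-\lambda b$. Thus, in all cases, deleting $2m$ terms increases a sum in \eqref{eq:clean} by at most $2m\lambda b$. Moreover,
\[\psi(\lambda x-s)\le\Psi(x)+\psi(z)\le\Psi(x)+\lambda\kappa-s+\delta s/2.\]
So, on the event \eqref{eq:clean}, every $g\in\sG$ and every set $I$ of $k$ indices satisfy
\[\frac1k\sum_{i\in I}\psi(\lambda g(X_i)-s)\le-s+A(\lambda W_0+\lambda^2S_0^2)+\tau+\frac{\delta s}2.\]
Apply this and \eqref{eq:dom} to $g=(\lambda'/\lambda)(f-Pf)$. We obtain, for all $f\in\sF$ and all $|\lambda'|\le\lambda$,
\begin{equation}\label{eq:fixed}
\frac1k\sum_{i=1}^k\psi\big(\lambda'(y^f_i-Pf)-s\big)\le-s+A(\lambda W_0+\lambda^2S_0^2)+\tau+\frac{\delta s}2.
\end{equation}

\medskip\noindent\textbf{Second step: a union bound.} Let $J:=\lceil\ln(1/\delta)/\ln A\rceil$. For each $s\in\sS$, consider the values $\lambda_j:=2sA^{-j}/R_0$ with $0\le j\le J$. We have
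\[\#\sS\le J+1\le2+\frac2\delta\ln\frac1\delta\le\delta^{-2}.\]
Therefore \eqref{eq:fixed} holds for all pairs $(s,\lambda_j)$ with probability at least $1-\delta^{-4}e^{-t}=1-\alpha$.

Given $s\in\sS$ and $|\lambda'|\le2s/R_0$, take the smallest $\lambda_j\ge|\lambda'|$. If $j<J$, then $\lambda_j\le A|\lambda'|$. If $j=J$, then $\lambda_j\le2\delta s/R_0$, whence $\lambda_jW_0\le2\delta s$ and $\lambda_j^2S_0^2\le\delta^2s^2/(2\tau)\le\delta s/2$. In either case,
\[A(\lambda_jW_0+\lambda_j^2S_0^2)\le|\lambda'|A^2W_0+(\lambda')^2A^4S_0^2+3\delta s.\]
Together with \eqref{eq:fixed}, this gives \eqref{eq:plausible}. The whole required range of $\lambda'$ is covered, because $R(A^2W_0,A^2S_0)\ge R_0$.
\end{proof}

One more lemma handles the case in which $\ln(1/\alpha)$ is comparable to $k$.

\begin{lemma}[Median lemma; proof in Appendix \ref{app}]\label{lem:median}
Let $\ln(1/\alpha)\le k$ and $q\ge1$. With probability at least $1-\alpha$, for all $f\in\sF$, the $\lceil n/2\rceil$-th smallest of the values $f(X_i^\eps)$ is within $16e^4(w/\eta+\nu_q\eta^{-1/q})$ of $Pf$.
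\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\Emp_n(\sF,P)=0$, the functions in $\sF$ are almost surely constant. The median is then exact. So is the estimator of \S\ref{sub:estimator}, since $(Pf,W,0)$ is plausible for every $W>0$. Assume from now on that $w>0$.

Let $\delta\le1/60$. Lemmata \ref{lem:agree} and \ref{lem:plaus} bound the uniform error by $(1+\delta)^2R_0/(1-6\delta)$, with probability at least $1-\alpha$. Choose $a$, $L$ and $\sigma$ by Lemma \ref{lem:moments}. Then
\[R_0\le\frac{w+d_q\nu_q(t/n)^{1-1/q}+c_p(2\eps)\nu_p}{1-2\eps}.\]
Since $(1+\delta)^2/(1-6\delta)<1+9\delta$, nearly optimal choices of $p$ and $q$ give the theorem with $C=9$.

For $\delta>1/60$ it suffices to prove the bound with an absolute constant in place of $1+C\delta$. Let $t_0:=\ln(1/\alpha)+4\ln60$, so that $t_0\le25t$. If $t_0\le k/3600$, use the estimator with parameter $1/60$. Otherwise $t/n\ge\eta/90000$, so that $\eta^{-1/q}\le90000\,(t/n)^{1-1/q}/\eta$ for $q\in[1,2]$. In this case take $T$ to be the median and apply Lemma \ref{lem:median}.
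\end{proof}

\subsection{The complexity and contamination constants}\label{sub:lower1}

\begin{proof}[Proof of Theorem \ref{thm:lower1}]
The upper bound on $\limsup r_n$ follows from Theorem \ref{thm:main} with $q=\min\{p,2\}$, on letting $n\to\infty$ and then $\delta\to0$.

For the lower bound, fix $r^*<(w+c_p(2\eps)\nu)/(1-2\eps)$. Choose $w'\in(0,w)$, $\nu'\in(0,\nu)$ and $\pi\in(0,2\eps)$ such that $(w'+c_p(\pi)\nu')/(1-\pi)>r^*$. If $\eps=0$, take $\pi=0$ instead. Put
\[r:=\frac{w'}{1-\pi},\qquad u:=\frac{c_p(\pi)\nu'}{\pi(1-\pi)}\quad(u:=0\text{ if }\pi=0).\]
Let $Z\sim\mathrm{Ber}(\pi)$ and $\xi_1,\dots,\xi_K\sim\mathrm{Ber}(\rho)$ be independent. For $\omega\in\{-1,1\}^K$, let $P_\omega$ be the law of the vector with coordinates
\[X^{(j)}=\omega_j\big(r+uZ-r(1-Z)\xi_j\big),\qquad1\le j\le K.\]
Coordinate $j$ has mean $\omega_j\mu$, where $\mu=(w'+c_p(\pi)\nu')/(1-\pi)-\rho w'$. Since $\|u(Z-\pi)\|_{L^p}\le\nu'$, we have $\nu_p\le\nu'+2r\rho^{1/p}$. Fix $\rho>0$ so small that $\mu>r^*$ and $\nu_p\le\nu$.

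The sample mean of $(1-Z)\xi_j$ lies between $0$ and $1-\Pn Z$, and its expectation lies between $0$ and $1-\pi$. Hence every coordinate has error at most $r(1-\pi)+(u+r)|\Pn Z-\pi|$. This gives $\Emp_n\le w'+(u+r)/\sqrt n\le w$ for large $n$, whatever $K$ is.

Draw $\omega$ uniformly, and let $Z_i$ and $\xi_{ij}$ be the variables that generate the $i$-th observation. Let $\mathcal E$ be the event that $\sum_iZ_i\le2m$ and that some $j$ has $\xi_{ij}=1$ for all $i$. Let $J$ be the first such $j$. Taking $n$ large and then $K$ large makes the probability of $\mathcal E$ as close to $1$ as we wish.

On $\mathcal E$, coordinate $J$ equals $0$ when $Z_i=0$, and equals $\omega_J(r+u)$ when $Z_i=1$. The adversary lists the observations with $Z_i=1$. It sets their $J$-th coordinate to $r+u$ in the first half of the list, rounded up, and to $-(r+u)$ in the rest. This changes at most $m$ observations. The resulting sample does not depend on $\omega_J$.

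So, conditionally on $\mathcal E$, any estimate of $\omega_J\mu$ has error at least $\mu$ with probability at least $1/2$. By the triangle inequality, its conditional expected error is also at least $\mu$. As $\alpha<1/2$, under some $P_\omega$ the uniform error exceeds $r^*$ with probability greater than $\alpha$.
\end{proof}

\subsection{The fluctuation constants}\label{sub:lower2}

\begin{proof}[Proof of Theorem \ref{thm:lower2}]
We may assume that $B>0$. Choose $\theta\in(0,1]$ with
\begin{equation}\label{eq:theta}
B(1+\sqrt\theta)<\sqrt{8(1+\theta)}.
\end{equation}
In part 1 a small $\theta$ works, and in part 2 we take $\theta=1$. Put $\rho:=\theta/4$. Let $\gamma\in(0,\rho^2]$ be small, in terms of $B$ and $\theta$ only, and set
\[\beta:=\gamma^2,\qquad h:=\frac{8(1-\gamma)\ln(1/\alpha)}{(1+\theta)\gamma^2}.\]
We take $\alpha$ so small that $6/\sqrt h\le\gamma^2$. Suppose that an estimator has the stated guarantee.

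\medskip\noindent\textbf{First step: two hypotheses.} Let $(M_+,M_-)$ equal $(1,1+\theta\gamma)$ under hypothesis $H_0$, and $(1+\gamma,1)$ under $H_1$. An observation is \emph{positive} with probability $M_+h/n$, \emph{negative} with probability $M_-h/(\theta n)$, and \emph{null} otherwise. A non-null observation is independently \emph{marked} with probability $\rho$. Its sign and mark form its \emph{type}.

A null observation is the zero vector. Given any other type, the coordinates are independent, and each is either \emph{on} or \emph{off}. A coordinate that is off equals $0$. One that is on equals $n/h$ in a positive observation and $-\theta n/h$ in a negative one. The probability of being on depends on the kind of coordinate:
\begin{center}
\begin{tabular}{l|cccc}
 & marked $+$ & unmarked $+$ & marked $-$ & unmarked $-$\\ \hline
positive decoy & $1$ & $\rho$ & $\rho$ & $\rho$\\
negative decoy & $\rho$ & $\rho$ & $1$ & $\rho$\\
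planted, under $H_0$ & $\gamma^2$ & $\gamma^2$ & $1$ & $1$\\
planted, under $H_1$ & $1$ & $1$ & $\gamma^2$ & $\gamma^2$
\end{tabular}
\end{center}
There are $N$ planted coordinates and $K$ decoys. The kinds of the decoys are chosen by fair coins, and the $K+N$ coordinates are then permuted uniformly at random. Each outcome of these choices defines a distribution $P$.

\medskip\noindent\textbf{Second step: the parameters of these distributions.} Planted coordinates have mean $\mu_0=\gamma^2-1-\theta\gamma$ under $H_0$, and $\mu_1=1+\gamma-\gamma^2$ under $H_1$.

The second moment of a decoy is at most $2\rho(M_++\theta M_-)n/h\le(1+\gamma)\theta n/h$. That of a planted coordinate is $(\gamma^2+\theta(1+\theta\gamma))n/h$ under $H_0$, and $(1+\gamma+\theta\gamma^2)n/h$ under $H_1$. Therefore
\begin{equation}\label{eq:var}
\nu_2^2\le(1+2\gamma)\theta n/h\quad\text{under }H_0,\qquad\nu_2^2\le(1+2\gamma)n/h\quad\text{under }H_1.
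\end{equation}

Next we bound the complexity. For a coordinate $x$, let $\underline x\le\overline x$ be its smallest and largest possible values given the type. Then
\[|\Pn x-Px|\le\max\{P\overline x-Px,\ Px-P\underline x\}+V,\]
where $V$ is the sum, over the four non-null types, of the absolute ``on'' value times the absolute error in the empirical frequency of that type. The variable $V$ is the same for all coordinates, and $\Ex V\le4\sqrt{2/h}\le6/\sqrt h$. For a positive decoy,
\[P\overline x-Px=(1-\rho)^2M_++\rho M_-,\qquad Px-P\underline x=\rho(1-\rho)M_++(1-\rho)M_-.\]
Both are at most $(1+\gamma)(1-\rho^2)\le1$. Negative decoys are symmetric. For a planted coordinate, the two quantities are $1-\gamma^2$ and $\gamma^2$ in some order. Thus, under both hypotheses,
\begin{equation}\label{eq:emp}
\Emp_n(\sF_\infty,P)\le1+\gamma^2.
\end{equation}
In part 2 we take $w:=1+\gamma^2$ and $\sigma^2:=(1+2\gamma)n/h$.

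By \eqref{eq:var} and \eqref{eq:emp}, the radii guaranteed under $H_0$ and $H_1$ are at most numbers $r_0$ and $r_1$ with
\[r_0+r_1=2(1+\gamma^2)^2+B\gamma(1+\sqrt\theta)\sqrt{\frac{(1+2\gamma)(1+\theta)}{8(1-\gamma)}}.\]
On the other hand, $\mu_1-\mu_0=2+(1+\theta)\gamma-2\gamma^2$. Compare the terms of first order in $\gamma$. By \eqref{eq:theta}, for small $\gamma$,
\begin{equation}\label{eq:gap}
c:=\mu_0+r_0<\mu_1-r_1.
\end{equation}

\medskip\noindent\textbf{Third step: the types do not separate the hypotheses.} Let $Q_0$ and $Q_1$ be the laws of the sequence $z$ of the $n$ types. We claim that, for small $\alpha$ and then large $n$,
\begin{equation}\label{eq:overlap}
\sum_z\min\{Q_0(z),Q_1(z)\}\ge3\alpha.
\end{equation}
Given the numbers of positive and negative observations, $z$ has the same law under both hypotheses. As $n\to\infty$, these numbers converge in law to independent Poisson variables with means $M_+h$ and $M_-h/\theta$. By Stirling's formula and Taylor's theorem, a Poisson variable with mean $\lambda$ equals an integer $j\ge1$ with probability at least
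\[\frac{1}{e\sqrt j}\exp\left(-\frac{(j-\lambda)^2}{2\min\{j,\lambda\}}\right).\]
Apply this at $j_+=\lceil(1+\gamma/2)h\rceil$ and $j_-=\lceil(1+\theta\gamma/2)h/\theta\rceil$. Under either hypothesis, the pair $(j_+,j_-)$ has limiting probability at least
\[\frac{c_\theta}{h}\exp\left(-\frac{(1+\theta)\gamma^2h}{8}\right)=\frac{c_\theta}{h}\,\alpha^{1-\gamma},\]
where $c_\theta>0$ depends only on $\theta$. This exceeds $4\alpha$ for small $\alpha$, which proves \eqref{eq:overlap}. We now fix $\alpha$ and $n$.

\medskip\noindent\textbf{Fourth step: the decoys hide the planted coordinates.} Condition on $z$. The \emph{pattern} of a coordinate records the non-null observations in which it is on. Decoy patterns are i.i.d.\ from a law $\Lambda_z$ that is the same under both hypotheses. Every possible planted pattern has positive $\Lambda_z$-probability, because it is on at all marked negative observations (under $H_0$) or at all marked positive ones (under $H_1$).

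Condition also on the $N$ planted patterns, and let $\ell_e$ be the number of them equal to $e$. The permuted array of patterns then has density
\[\frac{1}{(K+N)_N}\prod_{e:\,\ell_e>0}\frac{(n_e)_{\ell_e}}{\Lambda_z(e)^{\ell_e}}\]
with respect to $\Lambda_z^{\otimes(K+N)}$. Here $n_e$ counts the occurrences of $e$ in the array, and $(\cdot)_\ell$ is the falling factorial. For fixed $N$, this density tends to $1$ in probability as $K\to\infty$, by the law of large numbers. There are finitely many $z$ and finitely many patterns. Scheff\'e's lemma therefore shows that, under both hypotheses and for all $z$, the total variation distance between the conditional law of the array and $\Lambda_z^{\otimes(K+N)}$ tends to zero.

\medskip\noindent\textbf{Final step.} Call a coordinate \emph{full} if it is on in every non-null observation. Each planted coordinate is full with probability at least $\gamma^{2n}$, independently given $z$. Choose $N$ so that a full planted coordinate exists with probability at least $1-\alpha/8$. Let $J$ be the position, after the permutation, of the first one. Given $z$, the array and the existence of $J$, symmetry makes $J$ uniform among the full coordinates.

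Let $\varphi\in[0,1]$ be the fraction of full coordinates whose estimate exceeds $c$, with $\varphi=0$ if there are none. It is a function of $z$ and the array. By \eqref{eq:gap}, the guarantee fails under $H_0$ if the estimate at $J$ exceeds $c$, and it fails under $H_1$ if that estimate is at most $c$. Consequently,
\[2\alpha\ge\Ex_{H_0}\varphi+\Ex_{H_1}(1-\varphi)-\frac\alpha4.\]
By the fourth step and \eqref{eq:overlap}, the sum of the two expectations is at least $3\alpha-o(1)$ as $K\to\infty$. This is a contradiction.
\end{proof}

\appendix
\section{Proofs of the moment and median lemmata}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:moments}]
For part 1, let $\pi:=1-\eta\in(0,2\eps]$. The ratio
\[\frac{c_p(\pi)}{1-\pi}=\left(\pi^{1-p}(1-\pi)^p+1-\pi\right)^{-1/p}\]
increases with $\pi$. It therefore suffices to find $a$ with $a+b(a)/\eta\le c_p(\pi)\nu_p/\eta$. If $p=1$ or $\nu_p=0$, take $a=0$ and use $b(0)=\nu_1/2$.

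Otherwise, let $\xi$ equal $x_+:=c_p(\pi)\nu_p/\eta$ with probability $\eta$, and $x_-:=-c_p(\pi)\nu_p/\pi$ with probability $\pi$. Then $\Ex\xi=0$ and $\Ex|\xi|^p=\nu_p^p$. Choose $H(x)=h_0+h_1x+h_2|x|^p$ with $H(x_-)=H'(x_-)=0$ and $H'(x_+)=1$. Then $h_2>0$, so $H$ is convex. Put $a:=x_+-H(x_+)$. The tangent lines at $x_-$ and $x_+$ show that $H(x)\ge(x-a)_+$. Hence, for $g\in\sG$,
\[P(g-a)_+\le h_0+h_2\nu_p^p=\Ex H(\xi)=\eta(x_+-a).\]
This gives $a+b(a)/\eta\le x_+$, as required.

For part 2, let $\bar g:=g_a-Pg_a$. The map $x\mapsto\max\{x,a\}$ is $1$-Lipschitz. Comparison with an independent copy thus gives $\|\bar g\|_{L^2(P)}\le\nu_2$ and $\|\bar g\|_{L^q(P)}\le2\nu_q$. If $q=2$, take $g'=0$, $L=0$ and $\sigma=\nu_2$. If $q<2$, we may assume that $\nu_q>0$. Let $M:=2\nu_q(n/t)^{1/q}$, $g':=\bar g\,\mathbf 1\{|\bar g|>M\}$ and $g'':=\bar g-g'$. Then \eqref{eq:decomp} holds with $L=(2\nu_q)^qM^{1-q}$ and $\sigma^2=(2\nu_q)^qM^{2-q}$. Both $L$ and $\sigma\sqrt{t/n}$ equal $2\nu_q(t/n)^{1-1/q}$, and $4+4\sqrt2\le10$.
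\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:median}]
Let $u:=8e^4(w/\eta+\nu_q\eta^{-1/q})$, which we may assume finite, and let $\Psi(x):=4\min\{1,(x/u-1)_+\}$. Both $\Psi$ and $e^\Psi$ are $A$-Lipschitz with $A=4e^4/u$, and $Aw\le\eta/2$. Markov's inequality gives $Pe^{\Psi\circ g}-1\le e^4(\nu_q/u)^q\le\eta/2$ for $g\in\sG$. By Theorem \ref{thm:master}, with probability at least $1-e^{-k}\ge1-\alpha$,
\[\sup_{g\in\sG}\sum_{i=1}^n\Psi(g(X_i))<2k.\]
Suppose that the median for $f$ is more than $2u$ away from $Pf$. Then $g=f-Pf$ or $g=Pf-f$ exceeds $2u$ at $n/2$ or more points of the contaminated sample, and hence at $k/2$ or more points of the clean one. This forces $\sum_i\Psi(g(X_i))\ge2k$.
\end{proof}

\end{document}
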